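# A short proof of the Cutkosky–Montaño limit theorem for degree functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky and Montaño proved that the normalized Rees coefficients of a ℚ-divisorial filtration on a normal excellent surface singularity converge to explicit intersection numbers. We give a short proof by comparing the filtration with ideals defined by ample divisors. The proof allows real coefficients and removes the finiteness hypothesis from their degree formula. We also prove their limit formulas for arbitrary graded families without Okounkov bodies.

## 1. Introduction

Except in Section 5, $(R,\mathfrak m,k)$ is a two-dimensional excellent normal local ring. Let $V$ be the set of divisorial valuations centered at $\mathfrak m$, normalized to have value group $\mathbb Z$.

A *model* is a normal integral scheme $Y$, projective and birational over $\operatorname{Spec}R$. An *exceptional curve* is an integral curve $E$ in its closed fibre. Such a curve defines a valuation $v_E\in V$. The center $C(Y,v)$ of $v\in V$ is either a closed point or an exceptional curve $E$ with $v=v_E$. For a line bundle $L$, put $(L\cdot E)=\deg_k L|_E$, and let the intersection of $L$ with a point be $0$.

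The *Rees coefficients* of an $\mathfrak m$-primary ideal $I$ are
$$d_v(I)=(I\mathcal O_Y\cdot C(Y,v)),$$
where $Y$ is any model on which $I\mathcal O_Y$ is invertible. They are the coefficients of Rees's degree function [Re, CM25].

Fix a regular model $X$, with exceptional curves $E_1,\dots,E_r$ and corresponding valuations $v_1,\dots,v_r$. For a nonzero effective real divisor $A=\sum a_iE_i$, put
$$I(A)=\Gamma(X,\mathcal O_X(-\lceil A\rceil))=\{f\in R: v_i(f)\ge a_i\text{ for all }i\},\qquad \mu_v(A)=-(A\cdot C(X,v)).$$

**Theorem 1.** *Let $\Delta=\sum\delta_iE_i$ be a nonzero effective real divisor with $(\Delta\cdot E_i)\le0$ for all $i$, and let $I_n=I(n\Delta)$. Then*
$$\lim_{n\to\infty}\frac{d_v(I_n)}n=\mu_v(\Delta)\qquad\text{for every }v\in V.\tag{1}$$
*More strongly, for every nonzero $x\in R$,*
$$\lim_{n\to\infty}\ \sum_{v\in V}v(x)\left|\frac{d_v(I_n)}n-\mu_v(\Delta)\right|=0.\tag{2}$$

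Every divisorial filtration of $\mathfrak m$-primary ideals has this form for some $X$ and $\Delta$ (see §4.1).

**Previous work.** For rational $\Delta$, statement (1) is the limit theorem of Cutkosky and Montaño [CM, Theorem 4.2]. Theirs is the only proof I know of. It rests on two results of Cutkosky: a uniform bound on the fixed components of multiples of $-\Delta$, and a uniform bound on the lengths of certain $H^1$ groups [C23, Proposition 5.3 and Corollary 5.7]. It then constructs a tower of point blowups along the center of $v$, follows the base points of the $I_n$ through the tower, and bounds their total multiplicity by a Riemann–Roch case analysis.

Assuming that the $I_n$ have only finitely many Rees valuations in total, they deduce [CM, Corollary 4.3] that
$$\lim_{n\to\infty}\frac{\ell(R/(I_n+xR))}{n}=\sum_{i=1}^r v_i(x)\,(-\Delta\cdot E_i)\qquad(x\ne0,\ R/xR\text{ reduced}).\tag{3}$$

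**What is new.** The proof in Section 3 needs neither uniform bound, no tower of blowups, and no Riemann–Roch. It rests on one observation: if $(\Delta\cdot E_i)<0$, then $\Delta$ can be slightly increased to an anti-ample divisor *without changing its coefficient at $E_i$*. This gives the sharp lower bound for each Rees coefficient. One upper bound for their weighted sum then gives all the limits at once.

The extension to real $\Delta$ and statement (2) go beyond [CM]. They give (3) for every divisorial filtration of $\mathfrak m$-primary ideals (Corollary 7). This includes filtrations with infinitely many Rees valuations, which exist by [CM, Example 5.3].

The two limit formulas of [CM] in arbitrary dimension, Theorems 3.3 and 3.5 there, follow directly from Cutkosky's volume = multiplicity theorem. Section 5 proves that theorem by an elementary induction and so recovers both formulas. It is not needed for Theorem 1.

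## 2. Standard facts

The proof of Theorem 1 uses only the following.

* **(F1)** For a Cartier divisor $D$ and an exceptional curve $E$, we have $(D\cdot E)\ge0$ if $\mathcal O(D)$ is globally generated, or if $D$ is effective and does not contain $E$. On a regular model, the pairing is symmetric on exceptional divisors [L69, §§10, 13].
* **(F2)** Given finitely many models and nonzero ideals, some regular model dominates the models and makes the ideals invertible [L78].
* **(F3)** A line bundle on a model is ample if it has positive degree on every exceptional curve [Liu, Proposition 7.5.5], [EGA, 4.7.1].

The number $d_v(I)$ does not depend on the model. By (F2), it suffices to compare two models $Y'\to Y$ on which $I$ is invertible. If $C(Y,v)$ is a curve, then $C(Y',v)$ maps birationally onto it, so the degrees agree. If $C(Y,v)$ is a point, then $I\mathcal O_{Y'}$ is trivial on $C(Y',v)$, so both numbers are $0$.

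Only finitely many $d_v(I)$ are nonzero. All are nonnegative, since $I\mathcal O_Y$ is globally generated. As usual, $v(I)=\min_{f\in I}v(f)$.

## 3. Proof of Theorem 1

**Lemma 2.** *Let $J\subset I$ be $\mathfrak m$-primary ideals.*

(a) *If $v(J)=v(I)$, then $d_v(I)\ge d_v(J)$.*

(b) *For every nonzero $x\in R$, we have $\sum_v v(x)d_v(I)\le\sum_v v(x)d_v(J)$.*

*Proof.* Take a regular model $Y$ on which both ideals are invertible. Then $J\mathcal O_Y=I\mathcal O_Y\otimes\mathcal O_Y(-F)$, where $F=\sum_E(v_E(J)-v_E(I))E$ is effective and exceptional. Thus
$$d_v(I)-d_v(J)=(F\cdot C(Y,v)).$$
In (a), the center $C(Y,v)$ is a point or a curve not contained in $F$, so this number is nonnegative.

For (b), write $\operatorname{div}_Y(x)=Z+B$, where $Z=\sum_Ev_E(x)E$ and $B$ is effective with no exceptional component. Then
$$\sum_v v(x)\bigl(d_v(I)-d_v(J)\bigr)=(F\cdot Z)=(Z\cdot F)=-(B\cdot F)\le0.\qquad∎$$

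The next lemma is the easy, ample case of the theorem.

**Lemma 3.** *Let $A=\sum a_iE_i$ be an effective real divisor with $(A\cdot E_i)<0$ for all $i$. Then $v_i(I(nA))=\lceil na_i\rceil$ for $n\gg0$, and $d_v(I(nA))/n\to\mu_v(A)$ for every $v$. For $n\gg0$, we have $d_v(I(nA))=0$ for all $v\notin\{v_1,\dots,v_r\}$.*

*Proof.* It suffices to show that $-\lceil nA\rceil$ is globally generated for $n\gg0$. Then $I(nA)\mathcal O_X=\mathcal O_X(-\lceil nA\rceil)$, and all three assertions can be read off on $X$.

The inequalities $(A\cdot E_i)<0$ define an open cone. Hence $A$ is a finite sum $\sum_jt_jA_j$ with $t_j>0$ and $A_j$ integral divisors in this cone. (One term suffices if $A$ is rational.) Each $-A_j$ is ample by (F3), and after rescaling we may assume it is globally generated.

The divisors $B_n=\lceil nA\rceil-\sum_j\lfloor nt_j\rfloor A_j$ have bounded integer coefficients, so they form a finite set. By ampleness, $-B_n-\lfloor nt_1\rfloor A_1$ is globally generated for $n\gg0$. Hence so is $-\lceil nA\rceil$. ∎

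*Proof of Theorem 1.* Fix an effective divisor $H=\sum h_iE_i$ with $(H\cdot E_i)<0$ for all $i$. To construct one, choose a non-exceptional prime divisor through a closed point of each $E_i$, and a nonzero $y\in\mathfrak m$ vanishing on these divisors. Write $\operatorname{div}_X(y)=H+B$, with $H$ the exceptional part. Then $(H\cdot E_i)=-(B\cdot E_i)<0$.

**Step 1: a lower bound for each coefficient.** We claim that
$$\liminf_n \frac{d_v(I_n)}n\ge\mu_v(\Delta).\tag{4}$$
This is trivial if $\mu_v(\Delta)=0$. Otherwise $v=v_i$ for some $i$ with $(\Delta\cdot E_i)<0$. Delete $E_i$ from $H$, and put
$$H_i=H-h_iE_i\ge0,\qquad A=\Delta+\varepsilon H_i\qquad(\varepsilon>0).$$
For $j\ne i$ we have $(H_i\cdot E_j)\le(H\cdot E_j)<0$, so $(A\cdot E_j)<0$. For small $\varepsilon$ we also have $(A\cdot E_i)<0$. Thus Lemma 3 applies to $A$.

We have $I(nA)\subset I_n$, and the coefficient of $E_i$ in $A$ is still $\delta_i$. So for $n\gg0$,
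$$\lceil n\delta_i\rceil\le v(I_n)\le v(I(nA))=\lceil n\delta_i\rceil .$$
Lemma 2(a) gives $d_v(I_n)\ge d_v(I(nA))$. Therefore $\liminf_n d_v(I_n)/n\ge\mu_v(A)$. Letting $\varepsilon\to0$ proves (4).

**Step 2: an upper bound for the sum.** Now take $A=\Delta+\varepsilon H$. Again Lemma 3 applies, and $I(nA)\subset I_n$. By Lemma 2(b),
$$\limsup_n\sum_v v(x)\frac{d_v(I_n)}n\le\sum_v v(x)\mu_v(A).$$
The sum on the right involves only $v_1,\dots,v_r$. Letting $\varepsilon\to0$ gives
$$\limsup_n\sum_v v(x)\frac{d_v(I_n)}n\le\sum_v v(x)\mu_v(\Delta).\tag{5}$$

**Step 3: conclusion.** Put $t_n(v)=v(x)\bigl(d_v(I_n)/n-\mu_v(\Delta)\bigr)$. This is nonnegative unless $v$ is one of $v_1,\dots,v_r$. Hence
$$\sum_v|t_n(v)|=\sum_vt_n(v)+2\sum_{i=1}^r\max\{-t_n(v_i),0\}.$$
The first sum on the right has $\limsup\le0$ by (5), and the second tends to $0$ by (4). This proves (2). Taking $x\in\mathfrak m$, so that $v(x)\ge1$ for every $v$, gives (1). ∎

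Perturbing a nef divisor to an ample one is a standard device, and Step 3 is the argument of Scheffé's lemma. Lemma 2(b) can also be deduced from Rees's degree formula.

## 4. Two complements

### 4.1. Existence of $X$ and $\Delta$

In [CM], the pair $(X,\Delta)$ is part of the setup and comes from Zariski decomposition [C23]. For completeness, we recall a direct construction.

Let $I_n=\{f:w_j(f)\ge n\lambda_j\text{ for all }j\}$, for finitely many $w_j\in V$ and real $\lambda_j>0$. Choose $f_j,g_j\in R$ such that the residue of $f_j/g_j$ at $w_j$ is transcendental over $k$. Take a regular model $X$ on which all the ideals $(f_j,g_j)$ are invertible. The center of $w_j$ on $X$ cannot be a closed point, so each $w_j$ is one of the $v_i$.

Put $M_n=\sum_iv_i(I_n)E_i$. By subadditivity, $\Delta=\lim M_n/n$ exists and satisfies $n\Delta\le M_n$. Its coefficient at $w_j$ is at least $\lambda_j$. Hence $I_n\subset I(n\Delta)\subset I_n$.

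Given $i$, choose $f\in I_n$ with $v_i(f)=v_i(I_n)$. Then $\operatorname{div}_X(f)-M_n$ is effective and does not contain $E_i$. So $(M_n\cdot E_i)\le0$, and in the limit $(\Delta\cdot E_i)\le0$.

### 4.2. The error term

Although [CM, Theorem 4.2] asserts only a limit, its proof gives an error $O(1/n)$ for each fixed $v$. With one standard vanishing argument added, our proof shows that the whole sum in (2) is $O(1/n)$.

Call a line bundle $L$ on $X$ *large* if all $(L\cdot E_j)$ exceed a suitable constant depending only on $X$ and the integral divisor $H$. For $s\ge0$, the sheaf $L(-sH)|_H$ has a filtration with quotients $L(-sH-Z)|_{E_j}$, where $0\le Z\le H$. If $L$ is large, these quotients have large degree, uniformly in $s$, and so have no $H^1$. Thus $H^1(L(-sH))\to H^1(L)$ is onto for all $s$, and Serre vanishing gives $H^1(L)=0$.

After increasing the constant, this also applies to each $L(-E_j)$, and each $L|_{E_j}$ is globally generated. Sections of $L|_{E_j}$ then lift to $X$. Every closed point lies on some $E_j$, so large line bundles are globally generated.

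Now use the ideals $I(n\Delta+bH_i)$ in Step 1 and $I(n\Delta+bH)$ in Step 2, with $b$ a fixed large integer. The corresponding line bundles are large for $n\gg0$. The estimates in both steps therefore hold with error $O(1/n)$, and Step 3 gives the claim.

## 5. Graded families in arbitrary dimension

Let $(R,\mathfrak m)$ now be a Noetherian local ring of dimension $d\ge1$, such that the nilradical of $\widehat R$ has dimension less than $d$. Write $e(I)$ for Hilbert–Samuel multiplicity, with value $0$ on the unit ideal.

**Theorem 4** (Cutkosky [C14, C15]). *For every graded family $\mathbb I=\{I_n\}$ of $\mathfrak m$-primary ideals, the following limits exist and agree:*
$$e(\mathbb I):=\lim_n\frac{d!\,\ell(R/I_n)}{n^d}=\lim_n\frac{e(I_n)}{n^d}.$$

Earlier cases are in [ELS, Mu, LM]. Cutkosky's proof uses Okounkov bodies. In [C26] he shows without them that the second limit exists.

We deduce the full statement from a Lech inequality with an error term. The slicing argument is in the style of Lech [Le]. Related asymptotic Lech inequalities are studied in [HMQS, CL], and I make no priority claim for the inequality itself. We first recall a lemma of Artin, with its proof ([Ar, Lemma 3.14], [St, Tag 0BWZ]).

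**Lemma 5.** *If $R$ is a complete normal local domain of dimension $d\ge2$, then $R/xR$ is reduced for some nonzero $x\in\mathfrak m$.*

*Proof.* Let $\mathfrak q=(y_1,\dots,y_d)$ be a parameter ideal. For $x\in y_1+\mathfrak m\mathfrak q$, we have $(x,y_2,\dots,y_d)=\mathfrak q$. So $xR$ has at most $e(\mathfrak q(R/xR))\le\ell(R/\mathfrak q)$ minimal primes. Choose such an $x$ that has order exactly one at as many height-one primes as possible, say $P_1,\dots,P_s$.

Suppose $x$ has order at least two at a height-one prime $Q$. Pick $t\in R$ of order one at $Q$, and $u\in\mathfrak m\mathfrak qP_1^2\cdots P_s^2\setminus Q$. Then $x+tu$ has order one at $P_1,\dots,P_s,Q$, a contradiction. Since principal ideals in a normal domain have no embedded primes, $xR$ is radical. ∎

**Lemma 6.** *There is a constant $c=c(R)$ such that, for all $n\ge1$ and all ideals $I\supset\mathfrak m^n$,*
$$e(I)\le d!\,\ell(R/I)+cn^{d-1}.$$

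*Proof.* We use induction on $d$, and may assume that $R$ is complete.

Let $S=\prod S_j$ be the product of the normalizations of the domains $R/P$ of dimension $d$. It is finite over $R$, and each $S_j$ is a complete normal local domain. By the hypothesis on the nilradical, the kernel of $R\to S$ and its cokernel $M$ have dimension less than $d$. If $f_j$ is the residue degree of $S_j$ over $R$, then
$$e(I)=\sum_jf_j\,e(IS_j),\qquad \sum_jf_j\,\ell_{S_j}(S_j/IS_j)\le\ell(R/I)+\ell(M/\mathfrak m^nM).$$
The last length is $O(n^{d-1})$. Also $IS_j\supset\mathfrak m_{S_j}^{an}$, with $a$ independent of $I$ and $n$. So we may assume that $R$ is a complete normal domain.

If $d=1$, then $R$ is a discrete valuation ring and $e(I)=\ell(R/I)$. If $d\ge2$, choose $x$ as in Lemma 5. The induction hypothesis applies to the complete reduced ring $\bar R=R/xR$. For any ideal $J$ of finite colength, filtering $R/J$ by powers of $x$ gives
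$$\ell(R/J)=\sum_{j\ge0}\ell\bigl(\bar R/(J:x^j)\bar R\bigr).\tag{6}$$

Put $\mathfrak a_i=(I:x^i)\bar R$. It contains $\mathfrak m^n\bar R$, and it equals $\bar R$ for $i\ge n$. For $iq\le j<(i+1)q$ we have $\mathfrak a_i^q\subset(I^q:x^j)\bar R$. So (6) gives
$$\ell(R/I^q)\le q\sum_{i=0}^{n-1}\ell(\bar R/\mathfrak a_i^q).$$
Multiply by $d!/q^d$ and let $q\to\infty$. By induction, and by (6) with $J=I$,
$$e(I)\le d\sum_{i=0}^{n-1}e(\mathfrak a_i)\le d\sum_{i=0}^{n-1}\Bigl((d-1)!\,\ell(\bar R/\mathfrak a_i)+c(\bar R)n^{d-2}\Bigr)=d!\,\ell(R/I)+d\,c(\bar R)n^{d-1}.\qquad∎$$

*Proof of Theorem 4.* Let $\eta=\inf_{p\ge1}e(I_p)/p^d$. Choose $a$ with $\mathfrak m^a\subset I_1$. Then $\mathfrak m^{an}\subset I_n$, so Lemma 6 gives
$$\eta\le\frac{e(I_n)}{n^d}\le\frac{d!\,\ell(R/I_n)}{n^d}+O(1/n).$$
Fix $p$, and choose $b$ with $I_p^b\subset I_s$ for $0\le s<p$. Then $I_n\supset I_p^{\lfloor n/p\rfloor+b}$, so
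$$\limsup_n\frac{d!\,\ell(R/I_n)}{n^d}\le \frac{e(I_p)}{p^d}.$$
Taking the infimum over $p$ shows that both sequences tend to $\eta$. ∎

**The formulas of [CM].** To express these limits as intersection numbers, we quote two classical identities for a single $\mathfrak m$-primary ideal $I$. They are due to Ramanujam [Ra] and Rees [Re], in the form given in [CM25, Theorem A and Corollary C]. Let $Y\to\operatorname{Spec}R$ be proper and birational, with $I\mathcal O_Y$ invertible.

* We have $e(I)=-((I\mathcal O_Y)^d)$.
* If $R$ is excellent and normal, $Y$ is normal and $0\ne x\in R$, then $e(I(R/xR))=\sum_vv(x)d_v(I)$. Here $v$ runs over the divisorial valuations centered at $\mathfrak m$, and $d_v(I)=((I\mathcal O_Y)^{d-1}\cdot C(Y,v))$.

The second identity is stated there on the normalized blowup of $I$. It passes to $Y$ by the projection formula, as in Section 2.

Choose such a $Y_n$ for each $I_n$. Theorem 4 and the first identity give [CM, Theorem 3.3]:
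$$e(\mathbb I)=\lim_n\frac{-((I_n\mathcal O_{Y_n})^d)}{n^d}.$$

Next let $R$ be excellent and normal, and let $x\neq0$ with $R/xR$ reduced. By excellence, $R/xR$ has reduced completion. Theorem 4 for $R/xR$ and the second identity give [CM, Theorem 3.5]:
$$e(\mathbb I(R/xR))=\lim_n\sum_vv(x)\frac{d_v(I_n)}{n^{d-1}}.\tag{7}$$
(The cases where $x$ is a unit or $d=1$ are trivial.) Combining (7) with (2) gives the following.

**Corollary 7.** *Formula (3) holds for every real divisorial filtration of $\mathfrak m$-primary ideals on a two-dimensional excellent normal local ring, with no hypothesis on its Rees valuations.* ∎
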